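\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The J-flow and products of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Lejmi-Sz\'ekelyhidi lower
bound for the energy of the J-flow in terms of test-configurations.
The mean value inequality bounds the norm of the map that multiplies
holomorphic sections, and the result follows by comparing the trace
and the rank of this map. We also recover the stability of solutions
of the J-equation.
\end{abstract}
\maketitle

\section{Introduction}
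Let $M$ be a compact connected complex manifold of dimension $n$, with
a fixed K\"ahler form $\alpha$. The J-flow of Donaldson~\cite{Don99}
and Chen~\cite{Chen04} deforms a second K\"ahler form $\omega$ within
its class, with the aim of solving
\begin{equation}\label{eq:J}
  \Lambda_\omega\alpha = c.
\end{equation}
Here $\Lambda_\omega\alpha = n\,\alpha\wedge\omega^{n-1}/\omega^n$, and
$c$ is the average of this function, which depends only on the two
classes. Throughout we assume that $\omega\in c_1(L)$ and
$\alpha\in c_1(K)$ for ample line bundles $L$ and $K$, and we take
$L^2$-norms of functions with respect to $\omega^n/n!$.

Lejmi-Sz\'ekelyhidi~\cite{LS} attached an invariant $F_\alpha(\chi)$ to
each test-configuration $\chi$ for $(M,L)$; see
Definition~\ref{defn:F}. Their main result is the following counterpart
of Donaldson's bound for the Calabi functional~\cite{Don05}.

\begin{thm}\label{thm:lower}
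  Every K\"ahler metric $\omega\in c_1(L)$ and every
  test-configuration $\chi$ for $(M,L)$ satisfy
  \begin{equation}\label{eq:lower}
    -F_\alpha(\chi)\leq
    \Vert\chi\Vert\,\Vert\Lambda_\omega\alpha-c\Vert_{L^2}.
  \end{equation}
  In particular
  \[ \inf_{\omega\in c_1(L)}\Vert\Lambda_\omega\alpha-c\Vert_{L^2}
     \geq \sup_{\Vert\chi\Vert>0}
     \frac{-F_\alpha(\chi)}{\Vert\chi\Vert}. \]
\end{thm}

The proof in \cite{LS} adapts Donaldson's method. It uses the
asymptotic expansion of a twisted Bergman kernel, the monotonicity of a
finite dimensional moment map, and limits of integrals over
degenerating cycles. It also inverts a Radon transform, in order to
write $\alpha$ as an average of divisors. Another route to bounds of
this type, developed for the Calabi functional by Chen~\cite{Chen09}
and Xia~\cite{Xia21}, goes through geodesic rays. It requires weak
solutions of the homogeneous Monge-Amp\`ere equation, convexity and
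slope formulas along them, and the identification of their speed with
$\Vert\chi\Vert$, due to Hisamoto~\cite{His16}.

The proof given here uses none of these tools. Its analytic input is
the mean value inequality, and its algebraic input is the relation
between the Hilbert polynomial and the degree. In
Section~\ref{sec:product} we apply the bound
\begin{equation}\label{eq:rank}
  \mathrm{Tr}(T^*T)\leq\Vert T\Vert^2\,\mathrm{rank}\,T
\end{equation}
to the multiplication map $T$, and obtain a lower bound for the
dimension of a product of two linear series. In
Section~\ref{sec:lower} we sum this over the filtration defined by
$\chi$. The result is an inequality between two polynomials with the
same leading term, and Theorem~\ref{thm:lower} comes from their next
coefficients.

In Section~\ref{sec:stab} the same inequality gives the stability
theorem of \cite{LS}.

\begin{thm}\label{thm:stab}
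  Suppose that some $\omega\in c_1(L)$ solves \eqref{eq:J}. Then a
  test-configuration with $F_\alpha(\chi)\leq0$ must have
  $\Vert\chi\Vert=0$.
\end{thm}

The closest earlier work to our method is that of
Finski~\cite{Fin22}. The idea of viewing multiplication as restriction
to the diagonal is taken from there, and Lemma~\ref{lem:restrict} is a
weak form of his semiclassical trace theorem \cite{FinOT}, for which we
give a direct proof. The functions $u_k$ in Section~\ref{sec:lower} are
the weighted Bergman kernels that he relates to geodesic rays in
\cite{Fin24}. Combining the mean value inequality with a dimension
count is familiar from Berndtsson~\cite{Ber03} and
Berman~\cite{Berman04}. The description of test-configurations by
filtrations is due to Witt Nystr\"om~\cite{WN12}, the expression of
weights as degrees goes back to Mumford~\cite{Mum77}, and an
intersection formula for $F_\alpha$ appears in
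Dervan-Keller~\cite{DK19}. We prove what we need of these facts. To our
knowledge the new points are Proposition~\ref{prop:product} and its use
in place of a convexity argument.

\section{Products of sections}\label{sec:product}
In this section we bound the dimension of a product of linear series
from below. Give $L$ a Hermitian metric with curvature form $\omega$.
This means that locally a section of $L^k$ has norm
$|s|^2=|f|^2e^{-k\phi}$, where $f$ is holomorphic and
$\omega=\frac{1}{2\pi}\ddb\phi$. On $H^0(L^k)$ we use the norm
\[ \Vert s\Vert^2=\int_M|s|^2\,\frac{(k\omega)^n}{n!}. \]
The \emph{density} of a subspace $W\subset H^0(L^k)$ is the function
\[ \rho_W=\sum_\nu|s_\nu|^2, \]
where $\{s_\nu\}$ is any orthonormal basis of $W$. The same conventions
apply to $(K,\alpha)$ and to any other positive line bundle. We write
$W\cdot U$ for the span of the products of elements of $W$ and $U$.

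\begin{lem}\label{lem:restrict}
  Let $X$ be a compact complex manifold of dimension $m+d$, let $E$ be
  a Hermitian line bundle on $X$ with curvature form $\eta>0$, and let
  $Y\subset X$ be a closed complex submanifold of dimension $m$. There
  is a sequence $\epsilon_k\to0$ such that all $s\in H^0(X,E^k)$
  satisfy
  \[ \int_Y|s|^2\,\frac{(k\eta)^m}{m!}\leq(1+\epsilon_k)
     \int_X|s|^2\,\frac{(k\eta)^{m+d}}{(m+d)!}. \]
\end{lem}
\begin{proof}
  Fix $\delta>0$. Cover $Y$ by finitely many charts with coordinates
  $(z,w)\in\mathbf{C}^m\times\mathbf{C}^d$, in which $Y=\{w=0\}$ and
  \[ e^{-\delta}\eta_0\leq\eta\leq e^\delta\eta_0,\qquad
     \eta_0=\tfrac12\ddb(|z|^2+|w|^2). \]
  Choose a continuous function $\theta_i\geq0$ with compact support in
  each chart, so that $\sum\theta_i\leq1$ with equality on $Y$. Below,
  $o(1)$ denotes terms that tend to zero as $k\to\infty$, uniformly in
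  $s$ and in the point.

  Set $r=k^{-1/3}$, and let $(z,0)$ lie in the support of $\theta_i$.
  For large $k$ the ball $\{z\}\times\{|w|<r\}$ is contained in the
  chart. On this ball the function $|s|^2e^{\pi e^\delta k|w|^2}$ is
  plurisubharmonic, because its logarithm is. The mean value inequality
  on the spheres $|w|=\mathrm{const}$ gives
  \[ \int_{|w|<r}|s(z,w)|^2\,dw\geq
     |s(z,0)|^2\int_{|w|<r}e^{-\pi e^\delta k|w|^2}\,dw
     =\frac{1+o(1)}{(e^\delta k)^d}\,|s(z,0)|^2, \]
  since $kr^2\to\infty$. Multiply by $\theta_i(z,0)$, which equals
  $\theta_i(z,w)+o(1)$ because $r\to0$, and integrate in $z$. Comparing
  the volume forms of $\eta_0$ and $\eta$ on $Y$ and on $X$, we get
  \[ \int_Y\theta_i|s|^2\,\frac{\eta^m}{m!}\leq
     e^{2(m+d)\delta}k^d\int_X(\theta_i+o(1))\,|s|^2\,
     \frac{\eta^{m+d}}{(m+d)!}. \]
  Summing over $i$ proves the inequality with the constant
  $e^{2(m+d)\delta}+o(1)$, and $\delta$ was arbitrary.
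\end{proof}

\begin{prop}\label{prop:product}
  There is a sequence $\epsilon_k\to0$ such that all subspaces
  $W\subset H^0(L^k)$ and $U\subset H^0(K^k)$ satisfy
  \[ \int_M\rho_W\,\rho_U\,\frac{(k\omega+k\alpha)^n}{n!}\leq
     (1+\epsilon_k)\dim(W\cdot U). \]
\end{prop}
\begin{proof}
  Let $\{s_\nu\}$ and $\{t_\sigma\}$ be orthonormal bases of $W$ and
  $U$. On $X=M\times M$ the bundle $E=L\boxtimes K$ has curvature
  $\eta=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\alpha$, and the sections
  $s_\nu(x)t_\sigma(y)$ form an orthonormal basis of
  $W\otimes U\subset H^0(X,E^k)$. On the diagonal $\eta$ restricts to
  $\omega+\alpha$, and restriction of sections is the multiplication
  map
  \[ T:W\otimes U\to H^0(L^k\otimes K^k). \]
  By Lemma~\ref{lem:restrict} we have
  $\Vert T\Vert^2\leq1+\epsilon_k$. The rank of $T$ is
  $\dim(W\cdot U)$, and
  $\mathrm{Tr}(T^*T)=\sum\Vert s_\nu t_\sigma\Vert^2$ is the integral
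  in the statement. Now apply \eqref{eq:rank}.
\end{proof}

Write $\rho_k$ and $\rho_k^K$ for the densities of the full spaces
$H^0(L^k)$ and $H^0(K^k)$. The proposition already contains all that we
need to know about them.

\begin{lem}\label{lem:one}
  Both $\rho_k$ and $\rho^K_k$ converge to $1$ in $L^2$.
\end{lem}
\begin{proof}
  By symmetry it is enough to treat $\rho_k$. We have
  $\dim H^0(L^k)=a_0k^n+O(k^{n-1})$ with $a_0=\int_M\omega^n/n!$, so
  $\int_M\rho_k\,\omega^n/n!\to a_0$. Proposition~\ref{prop:product},
  with $(K,\alpha)=(L,\omega)$ and $W=U=H^0(L^k)$, gives
  \[ \int_M\rho_k^2\,\frac{\omega^n}{n!}\leq
     (1+\epsilon_k)\frac{\dim H^0(L^{2k})}{(2k)^n}=a_0+o(1). \]
  Hence $\Vert\rho_k-1\Vert_{L^2}^2\leq a_0-2a_0+a_0+o(1)$.
\end{proof}

\section{The lower bound}\label{sec:lower}
We now turn to Theorem~\ref{thm:lower}, starting with the definitions
from \cite{Don05,LS}.

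\begin{defn}\label{defn:F}
  To specify a test-configuration $\chi$, embed $M$ in $\mathbf{P}^N$
  by sections $Z_0,\ldots,Z_N$ of a power $L^r$, and choose a
  one-parameter subgroup of $GL(N+1)$. We may take it to be
  $\chi(t)=\mathrm{diag}(t^{-\mu_0},\ldots,t^{-\mu_N})$, so that $Z_i$
  has weight $\mu_i\in\mathbf{Z}$ for the dual action. Let $M_0$ be the
  flat limit of $\chi(t)\cdot M$ as $t\to0$, and write
  $\mathcal{O}_{M_0}(1)=L_0^r$. For large $k$ divisible by $r$, let
  $\lambda_\nu$ be the weights of the dual action on $H^0(M_0,L_0^k)$.
  There are $a_0k^n+O(k^{n-1})$ of them, and their sum is
  \[ w_k=b_0k^{n+1}+O(k^n). \]
  With $\bar\lambda=b_0/a_0$, the norm of $\chi$ is given by
  \[ \Vert\chi\Vert^2=\lim_{k\to\infty}k^{-n}\sum_\nu
     \left(\frac{\lambda_\nu}{k}-\bar\lambda\right)^2. \]
  If $K$ is very ample, the same construction for a general divisor
  $D\in|K|$ in place of $M$ gives total weights
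  $w_k'=b_0'k^n+O(k^{n-1})$, and we set
  \[ F_\alpha(\chi)=b_0'-cb_0. \]
  If $K$ is only ample, we set $F_\alpha=F_{m\alpha}/m$ with $K^m$ very
  ample. Equation~\eqref{eq:degrees} below shows that the choice of $m$
  does not matter.
\end{defn}

Replacing $(L,\omega)$ by $(L^r,r\omega)$ multiplies $F_\alpha(\chi)$,
$\Vert\chi\Vert$ and $\Vert\Lambda_\omega\alpha-c\Vert_{L^2}$ by $r^n$,
$r^{n/2+1}$ and $r^{n/2-1}$ respectively. Both sides of
\eqref{eq:lower} are homogeneous of degree one in $\alpha$. Adding $1$
to every $\mu_i$ adds $a_0$ to $b_0$ and $ca_0$ to $b_0'$, so it
changes neither $F_\alpha(\chi)$ nor $\Vert\chi\Vert$. From now on we
can therefore assume that $r=1$, that $K$ is very ample, and that all
$\mu_i\geq1$.

Let $F_k^j\subset H^0(L^k)$ be the span of the monomials of degree $k$
in the $Z_i$ whose weight is at least $j$. For large $k$ this is a
decreasing filtration with $F_k^0=F_k^1=H^0(L^k)$. The ideal of $M_0$
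is spanned by the lowest weight parts of the elements of the ideal of
$M$. Hence for large $k$ the weight $j$ subspace of $H^0(M_0,L_0^k)$ is
$F_k^j/F_k^{j+1}$. The same holds for $D$, with the restricted
monomials, and so
\begin{equation}\label{eq:weights}
  w_k=\sum_{j\geq1}\dim F_k^j,\qquad
  w_k'=\sum_{j\geq1}\dim\big(F_k^j|_D\big).
\end{equation}
The next lemma says that $b_0'$ is the derivative of $b_0$ when the
polarization moves in the direction of $K$.

\begin{lem}\label{lem:poly}
  There is a polynomial $P(q)=b_0q^{n+1}+b_0'q^n+O(q^{n-1})$ such that
  for each fixed integer $q\geq1$,
  \[ \sum_{j\geq1}\dim\big(F^j_{ql}\cdot H^0(K^l)\big)
     =P(q)\,l^{n+1}+O(l^n)\quad\text{as }l\to\infty. \]
\end{lem}
\begin{proof}
  Let $\tau$ be the coordinate on $\mathbf{C}$, and let $V$ be the
  linear series on $M\times\mathbf{C}$ spanned by the $\tau^jZ_i$ with
  $0\leq j\leq\mu_i$. Its $k$-fold products span
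  \begin{equation}\label{eq:Vk}
    V^k=\bigoplus_{j\geq0}\tau^jF_k^j.
  \end{equation}
  Since all $\mu_i\geq1$, the series $V$ embeds $M\times\mathbf{C}$ in
  a projective space $\mathbf{P}$. Let $\Gamma$ be the closure of
  $M\times\mathbf{C}$ in $M\times\mathbf{P}$, and let
  $\Gamma_D\subset\Gamma$ be the closure of $D\times\mathbf{C}$. On
  $\Gamma$ we have the hyperplane class $H$ of $\mathbf{P}$, and the
  pullback of $K$. A general $D$ is smooth, and its preimage in
  $\Gamma$ contains no irreducible component of
  $\Gamma\setminus(M\times\mathbf{C})$. The cycle of this preimage is
  then $\Gamma_D$, so that $H^n\cdot\Gamma_D=H^n\cdot K$.

  Suppose that a base point free linear series $S$, in the class $A$ on
  a reduced projective scheme of pure dimension $m$, embeds a dense
  open set. Then $\dim S^l$ is the Hilbert function of the image, which
  has degree $A^m$, so $\dim S^l=A^m\,l^m/m!+O(l^{m-1})$. Apply this to
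  $V$ on $\Gamma$ and on $\Gamma_D$. By \eqref{eq:weights} and
  \eqref{eq:Vk}, in which the term $j=0$ is of lower order, we find
  \begin{equation}\label{eq:degrees}
    b_0=\frac{H^{n+1}}{(n+1)!},\qquad b_0'=\frac{H^n\cdot K}{n!}.
  \end{equation}
  Now apply it to $S=V^q\cdot H^0(K)$ on $\Gamma$. For large $l$ we
  have $S^l=\bigoplus_{j\geq0}\tau^jF^j_{ql}\cdot H^0(K^l)$, so the
  lemma holds with $P(q)=(qH+K)^{n+1}/(n+1)!$.
\end{proof}

For large $k$, choose an orthonormal basis $\{s_\nu\}$ of $H^0(L^k)$
such that each $F_k^j$ is spanned by the $s_\nu$ with
$\lambda_\nu\geq j$. Define
\[ u_k=\frac1k\sum_\nu\lambda_\nu|s_\nu|^2
      =\frac1k\sum_{j\geq1}\rho_{F_k^j}. \]
We have $0\leq u_k\leq(\max\mu_i)\rho_k$, so the $u_k$ are bounded in
$L^2$ by Lemma~\ref{lem:one}. Let $u$ be their weak limit along a
subsequence of $k=1!,2!,3!,\ldots$; all limits in $k$ will be taken
along this subsequence. The function $u$ does not depend on $\alpha$,
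and
\begin{equation}\label{eq:mean}
  \int_Mu\,\frac{\omega^n}{n!}=\lim\frac{w_k}{k^{n+1}}=b_0.
\end{equation}

\begin{prop}\label{prop:key}
  Every K\"ahler metric $\alpha\in c_1(K)$ satisfies
  \[ F_\alpha(\chi)\geq
     \int_Mu\,(\Lambda_\omega\alpha-c)\,\frac{\omega^n}{n!}. \]
\end{prop}
\begin{proof}
  Fix an integer $q\geq1$. All large $k$ in our subsequence have the
  form $k=ql$. Apply Proposition~\ref{prop:product} to the $l$-th
  powers of $(L^q,q\omega)$ and $(K,\alpha)$, with $W=F_k^j$ and
  $U=H^0(K^l)$. Summing over $j\geq1$ and using Lemma~\ref{lem:poly},
  we get
  \[ ql^{n+1}\int_Mu_k\,\rho^K_l\,\frac{(q\omega+\alpha)^n}{n!}\leq
     (1+\epsilon_l)\big(P(q)\,l^{n+1}+O(l^n)\big). \]
  Since $u_k\to u$ weakly and $\rho_l^K\to1$ strongly in $L^2$, it
  follows that
  \[ q\int_Mu\,\frac{(q\omega+\alpha)^n}{n!}\leq P(q)
     \quad\text{for all }q\geq1. \]
  Both sides are polynomials in $q$, and by \eqref{eq:mean} the
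  coefficient of $q^{n+1}$ is $b_0$ in each. Letting $q\to\infty$, the
  coefficients of $q^n$ must satisfy
  \[ \int_Mu\,\Lambda_\omega\alpha\,\frac{\omega^n}{n!}
     =\int_Mu\,\frac{\alpha\wedge\omega^{n-1}}{(n-1)!}\leq b_0'. \]
  Subtract $c$ times \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let $f=c-\Lambda_\omega\alpha$. We have
  $u_k-\bar\lambda\rho_k=\sum_\nu(\lambda_\nu/k-\bar\lambda)|s_\nu|^2$
  and $\int_M|s_\nu|^2\,\omega^n/n!=k^{-n}$, so the Cauchy-Schwarz
  inequality gives
  \[ \int_Mf\,(u_k-\bar\lambda\rho_k)\,\frac{\omega^n}{n!}\leq
     \left(k^{-n}\sum_\nu\Big(\frac{\lambda_\nu}{k}-\bar\lambda\Big)^2
     \right)^{1/2}
     \left(\int_Mf^2\rho_k\,\frac{\omega^n}{n!}\right)^{1/2}. \]
  Since $\rho_k\to1$ and $f$ has mean zero, in the limit this reads
  \[ \int_Mfu\,\frac{\omega^n}{n!}\leq
     \Vert\chi\Vert\,\Vert f\Vert_{L^2}. \]
  By Proposition~\ref{prop:key} the left side is at least
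  $-F_\alpha(\chi)$.
\end{proof}

\section{Stability}\label{sec:stab}
The strict inequality in Theorem~\ref{thm:stab} comes from varying
$\alpha$ in Proposition~\ref{prop:key}. We keep the notation and the
normalizations of Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
  Suppose that $\Lambda_\omega\alpha=c$ and $F_\alpha(\chi)\leq0$. For
  a smooth real function $\psi$ and small $t>0$, we can apply
  Proposition~\ref{prop:key} to $\alpha\pm t\ddb\psi$. This shows that
  $\int_Mu\,\Delta\psi\,\omega^n=0$ for all $\psi$. Thus $u$ is
  constant, and $u=\bar\lambda$ by \eqref{eq:mean}.

  Let $\mu$ be the largest integer such that the $Z_i$ with
  $\mu_i\geq\mu$ have no common zero on $M$. These sections define a
  finite morphism, so $\bigoplus_kH^0(L^k)$ is a finite module over the
  ring that they generate. It follows that there is a constant $C_0$
  such that, for all large $k$,
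  \begin{equation}\label{eq:minweight}
    \lambda_\nu\geq\mu k-C_0\quad\text{for every }\nu.
  \end{equation}

  We claim that $\bar\lambda\leq\mu$. By the choice of $\mu$, there is
  a point $p\in M$ at which all $Z_i$ with $\mu_i>\mu$ vanish. Fix
  $\delta>0$ and set $\gamma=\delta/\max\mu_i$. A monomial of degree
  $k$ and weight at least $(\mu+\delta)k$ has at least $\gamma k$
  factors with $\mu_i>\mu$. So if $\lambda_\nu\geq(\mu+\delta)k$, then
  $s_\nu$ vanishes at $p$ to order at least $\gamma k$. On a coordinate
  ball $|z|<1$ centered at $p$, write $|s_\nu|^2=|g|^2e^{-k\phi}$ with
  $g$ holomorphic and $|\phi|\leq A$. Since $\Vert s_\nu\Vert=1$, the
  mean value inequality gives $|g|^2\leq Ce^{Ak}$ for $|z|\leq1/2$. By
  the Schwarz lemma, on this smaller ball we have
  \[ |s_\nu|^2\leq Ce^{2Ak}(2|z|)^{2\gamma k}. \]
  The right side is at most $Ce^{-k}$ on a neighborhood of $p$ that
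  does not depend on $k$. On this neighborhood
  $u_k\leq(\mu+\delta)\rho_k+O(k^ne^{-k})$, and therefore
  $\bar\lambda=u\leq\mu+\delta$. This proves the claim.

  By \eqref{eq:minweight} the numbers $(\lambda_\nu+C_0)/k-\mu$ are
  non-negative. They are uniformly bounded, and their mean tends to
  $\bar\lambda-\mu\leq0$. Hence $\bar\lambda=\mu$ and their mean square
  tends to zero, which means that $\Vert\chi\Vert=0$.
\end{proof}

\end{document}
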